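\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CP}{\mathcal P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\val}{val}

\title[The Hurewicz correspondence without stability]{Homology groups of types and the Hurewicz correspondence without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodrick, Kim and Kolesnikov proved that if a strong type $p$ in a stable theory has $(n+1)$-complete amalgamation, then $H_n(p)$ is a profinite automorphism group. We remove the assumption of stability. In every simple or rosy theory, and for every $n\ge 2$, the same amalgamation hypothesis makes $H_n(p)$ a compact abelian group, isomorphic to an automorphism group of a structure built from the types of $n$-simplices. The group is profinite in low simple theories. The main step is to show that if a difference of two $n$-simplices is a boundary, then it is the boundary of a difference of two $(n+1)$-simplices.
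\end{abstract}

\maketitle

The homology groups of a strong type $p$ record obstructions to amalgamating algebraic closures of independent realizations of $p$. They were introduced for rosy theories by Goodrick, Kim and Kolesnikov \cite{GKK2,GKK3}, following Hrushovski's work on groupoids and amalgamation \cite{Hr}. The main structural result about them is the Hurewicz correspondence \cite[Theorem 2.1]{GKK}. It says that if the theory is stable and $p$ has $k$-amalgamation for all $k\le n+1$, then $H_n(p)$ is isomorphic to a profinite abelian group $\Gamma_n(p)$, which acts on part of the algebraic closure of $n$ independent realizations of $p$.

Much less has been known without stability. Under the same amalgamation hypothesis, every homology class is represented by a difference of two simplices \cite{GKK2,GKK3}. This does not tell us when such a difference is a boundary, and \cite{GKK3} leaves open what the groups measure in unstable theories. Dobrowolski, Kim and Lee \cite{DKL} described $H_1(p)$ in any theory by means of the Lascar group. For $n\ge2$ they observed that all the rosy examples then known were profinite.

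In this paper we prove a Hurewicz correspondence for all simple and rosy theories, with no additional hypothesis on $p$ (Theorem~\ref{main}). The group $H_n(p)$ is the quotient of a space of types by an explicit closed equivalence relation. It is a compact group, and it is isomorphic to an automorphism group $\Gamma^*_n(p)$. It vanishes exactly when a weak form of $(n+2)$-amalgamation holds (Corollary~\ref{vanishing}). In low simple theories the group is profinite, and in stable theories we recover the theorem of \cite{GKK} (Theorem~\ref{special}). The group $\Gamma_n(p)$ does have to be replaced, since it can be trivial in a theory of SU-rank one with $H_n(p)\neq 0$. We do not know whether the compact group can fail to be profinite outside the low case.

The difficulty is to bound the length of a chain with a given boundary. The usual way to shorten an $(n+1)$-chain fills horns of dimension $n+2$, and this needs $(n+2)$-amalgamation, which we do not have. We use instead an identity among the five triangulations of a pentagon.

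Section 1 fixes the notation. In Section 2 we state the results and deduce Theorem~\ref{main} from a technical statement, Lemma~\ref{technical}, which is proved in Section 3. Section 4 treats low and stable theories, and Section 5 contains two examples.

\section{Notation and preliminaries}

{\bf Throughout, $T=T^{eq}$ is a complete theory with monster model $\CM$, $p$ is a complete type over a small set $B=\acl(B)$, and $n\ge2$. Either $T$ is simple and independence means nonforking, or $T$ is rosy and it means thorn-independence.} We use the standard calculus of independence \cite{KP,Ad}, together with the following consequence of symmetry.

\begin{fact}\label{typedef}
The condition ``$c_1,\dots,c_m$ realize $p$, and $c_1,\dots,c_m,e$ are independent over $B$'' is type-definable over $B$ in $(c_1,\dots,c_m,e)$.
\end{fact}

Indeed, the independence says that $ec_{<i}$ satisfies no formula $\varphi(y,c_i)$ which (thorn-)forks over $B$, and the set of such $\varphi$ depends only on $p$.

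\subsection{Simplices and homology groups}

We recall the definitions from \cite{GKK}. A \emph{complex} is a nonempty family of subsets of a finite set which is closed under taking subsets. We write $\CP^-(s)$ for $\CP(s)\sm\{s\}$.

\begin{definition}
Let $\Delta$ be a complex of subsets of $\omega$. A \emph{$p$-functor} $f$ on $\Delta$ consists of small algebraically closed sets $f(u)\supseteq B$, for $u\in\Delta$, and a functorial family of elementary maps $f^u_v:f(u)\to f(v)$ over $B$, for $u\subseteq v$. We require the following for each $u$, where $C$ is the image of $f(\emptyset)$ in $f(u)$. There are $b_i\models p$, for $i\in u$, such that $C$ and the $b_i$ are independent over $B$, the image of $f(\{i\})$ is $\acl(Cb_i)$, and $f(u)=\acl(C,(b_i)_{i\in u})$.

The type $p$ has \emph{$(n+1)$-complete amalgamation}, or \emph{$(n+1)$-CA}, if every $p$-functor on $\CP^-(s)$ with $1\le|s|\le n+1$ extends to one on $\CP(s)$.
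\end{definition}

A \emph{system} is a $p$-functor with $f(\emptyset)=B$. A \emph{$k$-simplex with support $s$} is a system on $\CP(s)$, where $|s|=k+1$. The restriction of $f$ to $\CP(u)$ is the \emph{face} $f|u$. Systems which agree on their common domain can be glued, and supports can be relabelled.

If $s=\{s_0<\dots<s_k\}$, put $\bd^if=f|(s\sm\{s_i\})$ and $\bd f=\sum_i(-1)^i\bd^if$. The free abelian groups on the simplices form a chain complex, whose homology groups are the groups $H_k(p)$. The class of a cycle $c$ is written $[c]$.

{\bf Until the end of Section 4, $p$ has $(n+1)$-CA.}

\subsection{Types, cones and fillers}\label{s:types}

Let $f$ be a system on $\Delta$, let $s=\bigcup\Delta$, and let $g\supseteq f$ be a simplex with support $s$. The \emph{type of $g$ over $f$} is the type over $B$ of the tuple $(g^u_s(a):u\in\Delta,\ a\in f(u))$. Let $\Sigma(f)$ be the set of these types. A tuple arises in this way exactly when it describes elementary maps $f(u)\to\CM$ over $B$ which commute with the $f^u_v$ and send the vertices to independent sets. So $\Sigma(f)$ is a compact Hausdorff space, by Fact~\ref{typedef}.

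Two extensions of $f$ have the same type exactly when there is a natural isomorphism between them which is the identity on $\Delta$. In any simplex we may replace a subsystem by an isomorphic one, by composing the transition maps with the isomorphism. This does not alter a face $g|u$ unless the isomorphism is nontrivial at some subset of $u$.

\begin{definition}
Let $|t|=n+1$ and let $\beta$ be a system on $\CP^-(t)$. A \emph{filler} of $\beta$ is a simplex with support $t$ which extends $\beta$. Let $D$ be finite, nonempty and disjoint from $t$. A \emph{cone over $\beta$ with apex $D$} is an extension of $\beta$ to a system on $\{v\subseteq t\cup D:t\not\subseteq v\}$. As in \cite{GKK3}, it is called a \emph{fan} if $|D|=1$.

A filler $x$ \emph{fills} the cone $h$ if $h\cup x$ extends to a simplex with support $t\cup D$. We write $x\sim y$ if $x$ and $y$ fill a common fan.
\end{definition}

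Whether $x$ fills $h$ depends only on the type of $x$ over $\beta$. The types which fill $h$ form a closed subset of $\Sigma(\beta)$, namely the image of $\Sigma(h)$.

\subsection{Amalgamating families}

Several arguments will be applied to subfamilies and links, so we isolate the combinatorics. A \emph{family} $Y$ on a finite set $V$ consists of sets $Y(u)$, for $u\subseteq V$, with functorial restriction maps $f\mapsto f|u$, such that $Y(\emptyset)$ is a singleton. Its elements are again called simplices. A \emph{system} on a complex $\Delta$ is a choice of $f_u\in Y(u)$, for $u\in\Delta$, compatible with restriction.

\begin{definition}
The family $Y$ \emph{amalgamates} if, whenever $A\subseteq u\subseteq V$ and $1\le|A|\le n+1$, every system on $\{v\subseteq u:A\not\subseteq v\}$ extends to an element of $Y(u)$. We call this \emph{amalgamating at $A$}.
\end{definition}

We write $Y\res V'$ for the restriction of $Y$ to $V'\subseteq V$. The \emph{link} of $e\in Y(u)$ is the family on $V\sm u$ given by $Y_e(v)=\{f\in Y(u\cup v):f|u=e\}$. Given $\sigma\in Y(V)$, to \emph{freeze} a set $v$ is to discard all $f$ whose support contains $v$ and which satisfy $f|v\ne\sigma|v$. Freezing all sets of size at most $n$ gives a family $Y^\sigma$.

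\begin{lemma}\label{families}
The simplices in $p$ with support in a finite set $V$ form an amalgamating family. Moreover, the following hold for any amalgamating family $Y$.
\begin{enumerate}
\item If $A_1,\dots,A_k\subseteq u$ are disjoint and nonempty, and $1\le k\le n+1$, then every system on $\bigcup_i\CP(u\sm A_i)$ extends to an element of $Y(u)$. Thus $Y$ still amalgamates if disjoint subsets of $V$ are treated as single points.
\item Every link amalgamates.
\item Freezing all members of a complex of sets of size at most $n$ gives an amalgamating family.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a system in $p$ on $\{v\subseteq u:A\not\subseteq v\}$. Then $w\mapsto f((u\sm A)\cup w)$ is a $p$-functor on $\CP^-(A)$. Extend it to $\CP(A)$ and take the top object as $f(u)$. For the remaining sets $v$, let $f(v)\subseteq f(u)$ be the algebraic closure over $B$ of the corresponding realizations of $p$.

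(1) Use induction on $\sum|A_i|$. If all the $A_i$ are singletons, this is the definition. Otherwise, say $a\in A_1$ and $|A_1|>1$. First extend over $u\sm\{a\}$, using $A_1\sm\{a\},A_2,\dots,A_k$. Then extend over $u$, using $\{a\},A_2,\dots,A_k$.

(2) This is immediate.

(3) It suffices to freeze one set $v$, with $|v|\le n$, whose proper subsets are already frozen. Consider a problem at $A\subseteq u$. Unless $A\subseteq v\subseteq u$, any solution in $Y$ will do. If $v=u$, take $\sigma|v$. If $A\subseteq v\subsetneq u$, add $\sigma|v$ to the system, and apply (1) to the singletons from $A$ and the set $u\sm v$.
\end{proof}

In particular, every cone has a filler and every filler fills some fan.

\section{Main result}

Fix an $(n+1)$-simplex $\sigma$. For $0\le i\le n+1$, let $\beta_i$ be the system of proper faces of $\bd^i\sigma$, and let $\Sigma_i=\Sigma(\beta_i)$. Let $R$ be the set of tuples $(x_0,\dots,x_{n+1})$ such that $x_i$ is a filler of $\beta_i$ and some simplex $g$ has $\bd^ig=x_i$ for all $i$.

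\begin{definition}
Let $P_i$ be the quotient of $\Sigma_i$ by the equivalence relation generated by $\sim$, and let $Q\subseteq\prod_iP_i$ be the image of $R$. The group $\Gamma_n^*(p)$ consists of the automorphisms of the structure $(P_0,\dots,P_{n+1};Q)$ which fix $P_2,\dots,P_{n+1}$ pointwise.
\end{definition}

Thus $\Gamma^*_n(p)$ may move only the two $n$-faces which contain a given $(n-1)$-face, just as $\Gamma_n(p)$ acts on one $(n-1)$-face and fixes its boundary. For a filler $x$ of $\beta_i$, put
$$\eps_i(x)=(-1)^i[x-\bd^i\sigma]\in H_n(p).$$

\begin{theorem}\label{main}
Let $n\ge2$, let $T$ be simple or rosy, and let $p$ be a strong type with $(n+1)$-CA. Then $H_n(p)\cong\Gamma^*_n(p)$, and this is a compact abelian group. More precisely:
\begin{enumerate}
\item For fillers $x,y$ of $\beta_i$, the cycle $x-y$ is a boundary if and only if $x\sim y$. The relation $\sim$ is a closed equivalence relation on $\Sigma_i$.
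\item The maps $\eps_i$ induce bijections $P_i\to H_n(p)$, which carry $Q$ to the relation $\gamma_0+\dots+\gamma_{n+1}=0$.
\item The quotient topology from $\Sigma_i$ makes $H_n(p)$ a compact Hausdorff topological group. It does not depend on $i$ or on $\sigma$.
\item Every $\sim$-class contains a filler $z$ which fills every cone that is filled by some member of the class.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{special}
In the situation of Theorem~\ref{main}:
\begin{enumerate}
\item if $T$ is simple and low, and independence is nonforking, then $H_n(p)$ is profinite;
\item if $T$ is stable, then $\sim$ is equality of types and $\Gamma^*_n(p)\cong\Gamma_n(p)$.
\end{enumerate}
\end{theorem}

For $n=2$ the hypothesis on $p$ follows from the independence theorem over algebraically closed sets. It therefore holds for every strong type in a low simple or supersimple theory \cite{Bu,Sh,BPW}. Theorem~\ref{main} also shows which amalgamation property is measured by $H_n(p)$.

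\begin{corollary}\label{vanishing}
$H_n(p)=0$ if and only if a single filler of $\beta_0$ fills all cones over $\beta_0$.
\end{corollary}

\begin{proof}
If $H_n(p)=0$, there is only one class, and (4) applies. If $z$ fills all cones, then $x\sim z$ for every $x$, and (2) applies.
\end{proof}

By comparison, $(n+2)$-amalgamation over $B$ says that \emph{every} filler fills every fan. The generic tetrahedron-free $3$-hypergraph fails $4$-amalgamation, but there a non-edge fills all cones.

The following lemma carries most of the proof of Theorem~\ref{main}. It is proved in Section~\ref{s:technical}.

\begin{lemma}\label{technical}
Let $\beta$ be a system on $\CP^-(t)$, where $|t|=n+1$.
\begin{enumerate}
\item $H_n(p)$ is generated by the classes $[x-y]$, where $x,y$ are fillers of $\beta$.
\item Suppose that $x$ fills a cone $h$ over $\beta$, that $y$ fills a cone $h'$ over $\beta$, and that $[x-y]=0$. Then some filler fills both $h$ and $h'$.
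\end{enumerate}
\end{lemma}

We begin with some observations. If $x\sim y$, then $x-y=\pm\bd(g-g')$, where $g$ and $g'$ are the two extensions of the common fan. Fillers of the same type fill the same fans, so $\eps_i$ is well defined on $\Sigma_i$. Next, $R$ has the following properties.
\begin{enumerate}
\item[(R1)] Membership in $R$ depends only on types, and $R$ is closed in $\prod_i\Sigma_i$. Indeed, it is the image of $\Sigma(\bigcup_i\beta_i)$.
\item[(R2)] Any $n+1$ coordinates of a tuple in $R$ can be prescribed, since they form a fan.
\item[(R3)] On $R$ we have $\sum_i\eps_i(x_i)=[\bd g-\bd\sigma]=0$.
\end{enumerate}

Lemma~\ref{technical}(1) and the next lemma are essentially in \cite{GKK2,GKK3}. We include proofs because they are short.

\begin{lemma}\label{onto}
Each $\eps_i$ is surjective.
\end{lemma}

\begin{proof}
Let $E_i$ be the image of $\eps_i$; it contains $0$. By (R2) and (R3), $E_j+E_k\subseteq-E_i$ for distinct $i,j,k$. Hence $E_j=-E_i$ whenever $i\ne j$. As there are at least three indices, all the $E_i$ are equal to one subgroup. By Lemma~\ref{technical}(1), this subgroup is $H_n(p)$.
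\end{proof}

\begin{lemma}\label{kernel}
We have $\eps_i(x)=\eps_i(y)$ if and only if there are two tuples in $R$ which have $i$-th coordinates $x$ and $y$ and agree elsewhere.
\end{lemma}

\begin{proof}
One direction is (R3). For the other, choose $j\ne i$. Together with the faces $\bd^k\sigma$ for $k\ne i,j$, each of $x$ and $y$ forms a fan over $\beta_j$. By (R3), fillers of these two fans have the same value under $\eps_j$. So the fans have a common filler, by Lemma~\ref{technical}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Lemma~\ref{kernel} and (R1). Together with Lemma~\ref{onto}, it shows that $\eps_i$ induces a bijection $P_i\to H_n(p)$. The description of $Q$ then follows from (R2) and (R3). This proves (2).

An element of $\Gamma^*_n(p)$ is therefore a pair of permutations $\pi_0,\pi_1$ of $H_n(p)$ such that $\pi_0(\gamma)+\pi_1(\gamma')=\gamma+\gamma'$ for all $\gamma,\gamma'$. Such a pair consists of the translations by $\alpha$ and $-\alpha$, for a unique $\alpha$. Hence $\Gamma_n^*(p)\cong H_n(p)$.

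(3) By (1), the quotient topology $\mathcal O_i$ defined by $\eps_i$ is compact Hausdorff. For $i\ne j$, consider the tuples in $R$ which agree with $\sigma$ outside the coordinates $i,j$. They form a compact set, whose image under $\eps_i\times\eps_j$ is the graph of $\gamma\mapsto-\gamma$. So this map is a homeomorphism from $\mathcal O_i$ to $\mathcal O_j$. Passing through a third index, we see that all the $\mathcal O_i$ agree and that inversion is continuous. The same argument with three free coordinates shows that the relation $\gamma+\gamma'+\gamma''=0$ is closed. Hence addition is continuous.

The topology is thus determined by any one $n$-face of $\sigma$. Simplices with disjoint supports are faces of a common simplex. So any two $n$-simplices are joined by a sequence in which consecutive terms are faces of a common $(n+1)$-simplex, and the topology does not depend on $\sigma$.

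(4) By compactness of $\Sigma_i$, it suffices to fill finitely many of the cones, say $h_1,\dots,h_m$. Relabel them so that their apexes are disjoint. Any filler of one of them lies in the given class, since every cone contains a fan. Suppose inductively that $z$ fills $h_1,\dots,h_{m-1}$. Amalgamating the witnessing simplices over $z$, we get one cone $h\supseteq h_1\cup\dots\cup h_{m-1}$ which is filled by $z$. Now apply Lemma~\ref{technical}(2) to $h$ and $h_m$.
\end{proof}

\section{Proof of Lemma~\ref{technical}}\label{s:technical}

We first move a chain with boundary $x-y$ into a family on $n+2$ points in which all faces of dimension below $n$ are fixed. We then construct a cocycle on that family which decides whether two cones have a common filler.

\subsection{Reduction to a fixed skeleton}

For a family $Y$ on $V$, let $H_k(Y)$ be the homology of its augmented chain complex, in which $Y(\emptyset)$ has degree $-1$. The boundary map uses an ordering of $V$, whose choice affects only signs.

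We use the standard method of removing simplices by means of their links. Let $u\neq\emptyset$ and $E\subseteq Y(u)$, and let $Y'$ be obtained by discarding all simplices which have a face in $E$. Up to signs, the quotient of the two chain complexes is the direct sum of the chain complexes of the $Y_e$, $e\in E$, shifted by $|u|$. So there is an exact sequence
\begin{equation}\label{exact}
\bigoplus_{e\in E}H_{k+1-|u|}(Y_e)\to H_k(Y')\to H_k(Y)\to\bigoplus_{e\in E}H_{k-|u|}(Y_e).
\end{equation}
If $u=\{j\}$, the first map is induced, up to sign, by omitting $j$ from the support.

\begin{lemma}\label{links}
Let $Y$ be an amalgamating family on $V$, and let $\sigma\in Y(V)$.
\begin{enumerate}
\item $H_k(Y)=0$ for $k\le\min(n-1,|V|-2)$.
\item If $t\subsetneq V$ and $|t|=n+1$, then $H_n(Y)$ is generated by the classes $[x-y]$ with $x,y\in Y^\sigma(t)$.
\item If $|V|\ge n+3$ and each $Y(\{j\})$ is a singleton, then $H_n(Y^\sigma)\to H_n(Y)$ is injective.
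\end{enumerate}
\end{lemma}

\begin{proof}
Pass from $Y$ to $Y^\sigma$ by freezing one nonempty set $u$ at a time, in order of size. All the families and links which occur amalgamate, by Lemma~\ref{families}.

(1) Use induction on $|V|$, the case $V=\emptyset$ being trivial. The links are families on $|V|-|u|$ points, so the last term of \eqref{exact} vanishes for $k\le\min(n,|V|-2)$. In this range $H_k(Y^\sigma)\to H_k(Y)$ is surjective. The chain complex of $Y^\sigma$ maps onto that of the full simplex on $V$, and the map is bijective in degrees below $n$. Hence $H_k(Y^\sigma)=0$ for $k\le n-1$.

(2) We have just seen that $H_n(Y^\sigma)\to H_n(Y)$ is surjective. Remove the points of $V\sm t$ from $Y^\sigma$ one at a time. Each link is a family on at least $n+1$ points, so its $H_{n-1}$ vanishes. By \eqref{exact}, $H_n(Y^\sigma\res t)\to H_n(Y)$ is surjective. The $n$-cycles of $Y^\sigma\res t$ are the chains whose coefficients sum to $0$.

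(3) Freezing singletons changes nothing. For $|u|\ge2$ and $k=n$, the first term of \eqref{exact} vanishes by (1).
\end{proof}

Every chain has finite support, so Lemma~\ref{links}(2) proves Lemma~\ref{technical}(1).

\begin{proposition}\label{local}
Let $|t|=n+1$, let $D\neq\emptyset$ be disjoint from $t$, and let $\sigma$ be a simplex in $p$ with support $t\cup D$. Treat $D$ as a single point $d$, and let $Y$ be the resulting family of simplices in $p$ on $t\cup\{d\}$. If $x,y\in Y^\sigma(t)$ and $[x-y]=0$ in $H_n(p)$, then $[x-y]=0$ in $H_n(Y^\sigma)$.
\end{proposition}

\begin{proof}
Write $x-y=\bd c$, where $c$ has support in $t\cup J$ for a finite nonempty $J$ disjoint from $t$. After relabelling $D$, we may assume $D\cap J=\emptyset$. Enlarge $Y$ to the family of all simplices in $p$ on $V=t\cup\{d\}\cup J$. Fix $a\in t$, and extend $\sigma$ over $V$ so that $\sigma(\{j\})=\sigma(\{a\})$ for every $j\in J$.

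For each $0$-simplex $e$ with support $\{j\}\subseteq t\cup J$, choose an elementary bijection $\sigma(\{j\})\to e(\{j\})$ over $B$, taking the identity if $e=\sigma|\{j\}$. Use these maps to replace the vertices of each simplex in $c$ by those of $\sigma$. This operation commutes with $\bd$ and fixes $x$ and $y$. So $x-y$ remains a boundary when all singletons are frozen. By Lemma~\ref{links}(3), it is a boundary in $Y^\sigma$.

It remains to remove the points of $J$. Let $t\cup\{d\}\subseteq V'\subseteq V$ and $j\in V\sm V'$. We claim that
$$H_n(Y^\sigma\res V')\to H_n(Y^\sigma\res(V'\cup\{j\}))$$
is injective. In $Y\res(V'\cup\{j\})$, freeze only the subsets of $V'$ of size at most $n$, and let $Z$ be the link of $\sigma|\{j\}$ in the resulting family. Then $Z$ amalgamates, and it contains the corresponding link in $Y^\sigma\res(V'\cup\{j\})$. By \eqref{exact}, it suffices to show that omitting $j$ induces the zero map $H_n(Z)\to H_n(Y^\sigma\res V')$.

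Let $t'=(t\sm\{a\})\cup\{d\}$. Relabelling $a$ as $j$ in $\sigma|(t\cup\{d\})$ gives an element of $Z(t')$. Extend it to some $\sigma'\in Z(V')$. By Lemma~\ref{links}(2), $H_n(Z)$ is generated by classes $[f-f']$ with $f,f'\in Z^{\sigma'}(t')$. Relabel $j$ as $a$ in $f$ and $f'$. We get two elements of $Y(t\cup\{d\})$ which agree with $\sigma$ on all sets not containing $t'$. They lie in $Y^\sigma$, and the difference of their boundaries is $\pm(f|t'-f'|t')$. So $[f-f']$ maps to $0$.
\end{proof}

\subsection{The pentagon}

Let $Y$ be an amalgamating family on $V=W\sqcup\mathbb Z/5$, where $|W|=n-2$. We regard $\mathbb Z/5$ as a pentagon with sides $\{m,m+1\}$. Let $\Theta$ be the complex of those $v\subseteq V$ such that either $W\not\subseteq v$, or $v\sm W$ is contained in a side.

For $m\in\mathbb Z/5$, triangulate the pentagon by the diagonals from the vertex $2m$. Let $\Delta_m$ consist of $\Theta$ and all $v$ such that $v\sm W$ is contained in one of the three triangles. The first four triangulations are
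$$
\begin{array}{ll}
\Delta_0:\ 012,\ 023,\ 034;\qquad&\Delta_1:\ 012,\ 024,\ 234;\\
\Delta_2:\ 014,\ 124,\ 234;&\Delta_3:\ 014,\ 123,\ 134.
\end{array}
$$
Fix a system $\theta$ on $\Theta$, and let $\CX_m$ be the set of its extensions to $\Delta_m$. Call two such extensions \emph{joinable} if some element of $Y(V)$ extends both.

\begin{lemma}\label{pentagon}
Let $f,\tilde f\in\CX_0$ and $g,\tilde g\in\CX_2$. If $(f,g)$, $(\tilde f,g)$ and $(f,\tilde g)$ are joinable, then so is $(\tilde f,\tilde g)$.
\end{lemma}

\begin{proof}
Define a relation $r$ on $\bigsqcup_m\CX_m$ as follows. It holds from $f\in\CX_m$ to $f'\in\CX_{m+1}$ if they have a common extension to a system on $\Delta_m\cup\Delta_{m+1}\cup\CP(V\sm\{2m+1\})$. We claim that for $k=2,3$ the composite $r^k$ is exactly the relation of joinability from $\CX_m$ to $\CX_{m+k}$.

A joinable pair lies in $r^k$, as we see by restricting a common extension. For the converse we may take $m=0$, by symmetry. Let $f_0\,r\,f_1\,r\cdots r\,f_k$. The successive steps provide simplices $q_1$, $q_3$ and, if $k=3$, $q_0$, where $q_i$ has support $V\sm\{i\}$. These agree with $\theta$. They also agree with each other:
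\begin{itemize}
\item $q_1$ and $q_3$ meet in $W\cup024$, where both agree with $f_1$;
\item $q_3$ and $q_0$ meet in $W\cup124$, where both agree with $f_2$;
\item $q_1$ and $q_0$ meet in $W\cup234$, where $q_1=f_1=f_2=q_0$.
\end{itemize}
Add the simplices $\theta|(V\sm\{w\})$ for $w\in W$, and amalgamate at $W\cup\{1,3\}$ or at $W\cup\{0,1,3\}$. These sets have at most $n+1$ elements.

The result extends $f_0$: on $W\cup023$ and $W\cup034$ we have $f_0=q_1$, and on $W\cup012$ we have $f_0=f_1=q_3$. In the same way it extends $f_k$: two triangles lie in the last $q_i$, and the third is shared with $f_{k-1}$ and lies in the preceding $q_i$. This proves the claim.

Let $l$ be the converse of $r$. Joinability is symmetric and $2\equiv-3\pmod 5$, so the claim gives
$$r^2=l^3\qquad\text{and}\qquad r^3=l^2.$$
Therefore
$$r^2\,l^2\,r^2=r^7=r\,l^4=r^3\,l=l^3=r^2.$$
The pair $(\tilde f,\tilde g)$ lies in the left-hand side, through $g$ and $f$. So it is joinable.
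\end{proof}

\subsection{Extracting an abelian group}

The next lemma is elementary. Its last step is a variant of the classical passage from associativity conditions on quasigroups to groups; compare \cite{ABH}.

\begin{lemma}\label{group}
Let $t$ be finite with $|t|\ge3$, let $X=\prod_{i\in t}X_i$ and $X'=\prod_{i\in t}X'_i$ be nonempty, and let $L\subseteq X\times X'$. Assume the following.
\begin{enumerate}
\item[(a)] Any pair $(h,h')$ can be brought into $L$ by changing any one prescribed coordinate of $h$ or of $h'$.
\item[(b)] Let $i,j,k$ be distinct and $(h,h')\in L$. Consider a change of $h_i,h_j$ and a change of $h_k,h'_j,h'_k$. If each change alone keeps the pair in $L$, then so do the two together.
\end{enumerate}
Then there are an abelian group $G$ and maps $\varphi_i:X_i\to G$ and $\Phi':X'\to G$ such that $(h,h')\in L$ if and only if $\sum_i\varphi_i(h_i)=\Phi'(h')$.
\end{lemma}

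\begin{proof}
Write $L(h)=\{h':(h,h')\in L\}$. Given a connected graph on $t$, we can pass between any two elements of $L(h)$, inside $L(h)$, by steps which change two adjacent coordinates. To do so, take a spanning tree. Give a leaf its final value, use (a) to adjust its neighbour, and remove the leaf. When one edge remains, set both of its coordinates at once. The same holds with $X$ and $X'$ interchanged.

We claim that if $L(h)$ and $L(\tilde h)$ have a common element $h'$, then they are equal. By the previous paragraph, we may assume that $h$ and $\tilde h$ differ only at two coordinates $i,j$. Consider the connected graph with edges $ik$ and $jk$, for $k\ne i,j$. By (b), a step inside $L(h)$ along one of these edges preserves membership in $L(\tilde h)$. Starting from $h'$, we get $L(h)\subseteq L(\tilde h)$. The claim follows by symmetry.

Thus the sets $L(h)$ partition $X'$. Let $G$ be the set of parts, let $\Phi(h)=L(h)$, and let $\Phi'(h')$ be the part containing $h'$. Then $L$ is defined by $\Phi(h)=\Phi'(h')$. By (a), $\Phi$ is surjective in each variable separately. Moreover:
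\begin{enumerate}
\item[$(*)$] If $h,\tilde h$ differ only at $i,j$ and $\Phi(h)=\Phi(\tilde h)$, then this equality persists when the other coordinates are changed in the same way in both.
\end{enumerate}
To see this, take $h'\in L(h)$, change one coordinate $h_k$ at a time, adjust $h'_k$ by (a), and apply (b).

Fix $o\in X$ and put $0=\Phi(o)$. Let $\varphi_i(x)$ be the value of $\Phi$ at the tuple obtained from $o$ by putting $x$ in position $i$. If $\varphi_i(x)=\varphi_i(\tilde x)$, then $x$ and $\tilde x$ are interchangeable in every tuple, by $(*)$ applied to $\{i,j\}$ and then to $\{i,k\}$. So $\Phi$ factors through a map $\bar\Phi:G^t\to G$. This map also satisfies $(*)$, and $\bar\Phi(0,\dots,g,\dots,0)=g$.

Let $g+_{ij}g'$ be the value of $\bar\Phi$ at the tuple with $g$ at $i$, with $g'$ at $j$, and with $0$ elsewhere. By $(*)$, in any tuple we may replace entries $(g,g')$ at $(i,j)$ by $(g+_{ij}g',0)$ or by $(0,g+_{ij}g')$, without changing $\bar\Phi$. In particular, an entry may be moved to any position which holds $0$. Since $|t|\ge3$, it follows that $+_{ij}$ does not depend on the ordered pair $(i,j)$. So it is a commutative operation $+$ with neutral element $0$. Evaluating $\bar\Phi$ on three entries in two ways gives associativity, and surjectivity gives inverses. Finally, $\bar\Phi$ is the sum of its arguments.
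\end{proof}

\subsection{Proof of Lemma~\ref{technical}(2)}

Relabel the apexes of $h$ and $h'$ so that they are disjoint, and treat them as single points $d$ and $d'$. Let $Y$ be the family of simplices in $p$ on $V=t\cup\{d,d'\}$.

For $i\in t$, let $X_i$ be the set of elements of $Y((t\sm\{i\})\cup\{d\})$ whose proper faces in $Y$ agree with $h$. Define $X'_i$ in the same way from $d'$ and $h'$. The elements of $X=\prod X_i$ and $X'=\prod X'_i$ are cones over $\beta$. Let $L\subseteq X\times X'$ consist of the pairs which have a common filler. By amalgamation at $\{d,d'\}$, these are the pairs which extend to an element of $Y(V)$. We check the hypotheses of Lemma~\ref{group}.

Let $z$ be any filler of $\beta$, and prescribe all coordinates but the $i$-th of an element of $X'$. Amalgamation at $(t\sm\{i\})\cup\{d'\}$ gives an $i$-th coordinate for which $z$ fills the cone. The same holds for $X$. Since every cone has a filler, (a) follows.

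For (b), let $(c,c')\in L$, and let $i,j,k$ be distinct. Put $W=t\sm\{i,j,k\}$, and identify $(k,d',j,d,i)$ with $(0,1,2,3,4)$. Let $\theta$ be the restriction to $\Theta$ of an element of $Y(V)$ extending $c\cup c'$. The three triangles of $\Delta_0$ carry the coordinates $c'_i,c_i,c_j$, and those of $\Delta_2$ carry $c'_j,c'_k,c_k$. So any pair in $X\times X'$ which agrees with $(c,c')$ at all indices in $W$ determines an element of $\CX_0\times\CX_2$.

If that element is joinable, then the pair lies in $L$. Conversely, a common filler of the pair gives simplices on $V\sm\{d\}$ and $V\sm\{d'\}$. They agree with each other and with $\theta|(V\sm\{w\})$ for $w\in W$. Amalgamation at $W\cup\{d,d'\}$ then shows that the element is joinable. Hence (b) follows from Lemma~\ref{pentagon}.

Let $G$, $\varphi_i$ and $\Phi'$ be given by Lemma~\ref{group}. Each filler $z$ of $\beta$ fills some $c\in X$ and some $c'\in X'$. The element
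$$\lambda(z)=\sum_i\varphi_i(c_i)=\Phi'(c')$$
depends on neither choice.

Let $\sigma\in Y(t\cup\{d\})$ extend $h\cup x$, and consider the family $(Y\res(t\cup\{d\}))^\sigma$. Its $n$-simplices are the fillers of $\beta$ and the elements of the $X_i$. By the displayed equation, $\lambda$ and the $\varphi_i$, taken with suitable signs, define a homomorphism from its $n$-chains to $G$ which vanishes on boundaries. Proposition~\ref{local} now gives $\lambda(x)=\lambda(y)$. Therefore
$$\sum_i\varphi_i(h_i)=\lambda(x)=\lambda(y)=\Phi'(h'),$$
and $(h,h')\in L$. \qed

\section{Low theories and stable theories}

\subsection{Low theories}

Assume that $T$ is simple and low. We use two results of Buechler \cite{Bu} and Shami \cite{Sh}. First, for each formula $\psi(u,y)$ over $B$, the set of $e$ such that $\psi(u,e)$ forks over $B$ is type-definable over $B$. Second, Lascar strong types are strong types, so the independence theorem holds over algebraically closed sets. As in their work, the point will be that a certain nonforking condition is both open and closed.

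We need one more amalgamation lemma.

\begin{lemma}\label{pairs}
In an amalgamating family, let $A,E_1,\dots,E_m\subseteq u$ be disjoint, with $|E_l|=2$ and $|A|+m\le n$. Then every system on the complex of those $v\subseteq u$ which contain no $A\cup E_l$ extends over $u$.
\end{lemma}

\begin{proof}
Use induction on $m$, the case $m=0$ being trivial. Let $E_m=\{i,j\}$. Extend over $u\sm\{j\}$, using $A$ and $E_1,\dots,E_{m-1}$. Then extend over $u\sm\{i\}$, using $A\cup\{j\}$ and the same pairs. The system is now defined on exactly the sets not containing $A\cup E_m$, and $|A\cup E_m|\le n+1$.
\end{proof}

Let $V$ be a union of $n$ disjoint pairs $E_0=\{a,b\},E_1,\dots,E_{n-1}$, and let $F=V\sm E_0$. Let $K$ be the complex of subsets of $V$ which contain no pair. It is an $(n-1)$-sphere, and its members have size at most $n$. Fix $d\notin V$ and a simplex $\sigma$ with support $V\cup\{d\}$. Let $Y^\sigma$ be the family of simplices in $p$ on $V$, with the sets of size at most $n$ frozen according to $\sigma$. Two elements of $Y^\sigma(V)$ \emph{differ by a move at $E_k$} if they agree on all sets not containing $E_k$.

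Consider the sets which consist of $E_1$ and one point from each of $E_2,\dots,E_{n-1}$. Let $\zeta$ be their sum, oriented so that $\bd\zeta$ is supported on $K$. We write $*$ for the join of simplicial chains. For a simplicial chain $\xi$, let $g(\xi)$ be the result of replacing each set $v$ in $\xi$ by $g|v$. For $g\in Y^\sigma(V)$, put
$$\val_a(g)=[g(a*\zeta)-\sigma(a*\zeta)],\qquad\val_b(g)=[g(b*\zeta)-\sigma(b*\zeta)],$$
and $\val=\val_a-\val_b$. Clearly $\val$ is invariant under moves at $E_0$. It is also invariant under the other moves, because
$$\bd(a*b*\zeta)=b*\zeta-a*\zeta+a*b*\bd\zeta,$$
and no set in $a*b*\bd\zeta$ contains an $E_k$ with $k\ge1$.

Let $\kappa$ be the restriction of $\sigma$ to the subsets of $F$ and the subsets of $V$ of size at most $n$. Let $\Omega=\Sigma(\kappa)$, and let $\Omega_a,\Omega_b$ be the corresponding spaces for the restrictions of $\kappa$ to $F\cup\{a\}$ and $F\cup\{b\}$. The map $\Omega\to\Omega_a\times\Omega_b$ is continuous, and it is surjective by amalgamation at $E_0$ in $Y^\sigma$. By Theorem~\ref{main}(3), $\val_a$ and $\val_b$ are continuous functions on $\Omega_a$ and $\Omega_b$.

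\begin{lemma}\label{translate}
Let $g\in Y^\sigma(V)$ extend $\kappa$, and let $\gamma\in H_n(p)$. Then finitely many moves lead from $g$ to some $\tilde g\supseteq\kappa$ with $\val_a(\tilde g)=\gamma$.
\end{lemma}

\begin{proof}
We first find $\tilde x\in Y^\sigma(F\cup\{a\})$ which extends $\sigma|F$ and has $\val_a(\tilde x)=\gamma$. For $n=2$ this is Lemma~\ref{onto}. For $n>2$, take a set $v_0$ occurring in $\zeta$, and remove a point of $E_1$ from it to get $v_1$. No other set in $\zeta$ contains $v_1$. By Lemma~\ref{families}(1), any element of $Y^\sigma(v_0\cup\{a\})$ can be amalgamated in $Y^\sigma$ with the $n$ faces $\sigma|((F\cup\{a\})\sm\{l\})$, for $l\in v_1\cup\{a\}$. Only one term of $\val_a$ can then be nonzero, and by Lemma~\ref{onto} that term is arbitrary.

Put $g_0=g$. For $k=1,\dots,n-1$ we construct $g_k$ which differs from $g_{k-1}$ by a move at $E_k$, and which agrees with $\tilde x$ on the subsets of $F\cup\{a\}$ containing no $E_l$ with $l>k$. The latter condition holds for $k=0$, since the sets in question are frozen.

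By induction, the two requirements on $g_k$ are compatible. Inside $F\cup\{a\}$, they define a system on the sets which contain no $E_k\cup E_l$ with $l>k$. Extend it over $F\cup\{a\}$ by Lemma~\ref{pairs}. Then extend over $V$ by amalgamating at $E_k\cup\{b\}$. Finally, take $\tilde g=g_{n-1}$, which extends $\tilde x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}(1)]
For $v\in K$ and a simplex $g$ extending $\sigma|v$, let $e_v(g)$ be the image in the top object of $g$ of a fixed enumeration of $\sigma(v)$. Write $e(g)=(e_v(g))_{v\in K}$.

For each $v\in K$, choose a finite tuple $w_v$ from the image of $\sigma(v\cup\{d\})$ in $\sigma(V\cup\{d\})$, and write $u=w_\emptyset$. Choose a formula $\chi_v$ over $B$ which is true of $((w_{v'})_{v'\subseteq v},e_v(\sigma))$ and implies that $w_v$ is algebraic over $Bue_v$. Using the same letters for variables, let
$$\psi(u,e)=\exists(w_v)_{v\ne\emptyset}\bigwedge_{v\in K}\chi_v.$$
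Let $\rho_\psi$ be the set of $g\in Y^\sigma(V)$ such that $\psi(u,e(g))$ does not fork over $B$. It contains $\sigma|V$.

\emph{The set $\rho_\psi$ is invariant under moves.} Suppose that $g\in\rho_\psi$ and $g'$ differ by a move at $\{i,j\}$. Identify the faces of each simplex with their images in its top object. After applying an automorphism, we may assume that the face $V\sm\{i,j\}$ is embedded in the same way for $g$ and $g'$, with image $C$.

Take witnesses $(w_v)$ for $g$ with $u$ independent from $g(V)$ over $B$. Let $w^*$ list the $w_v$ with $i,j\notin v$, so that $w^*\subseteq\acl(Cu)$. Transport the type of $w^*$ along the elementary maps $g(V\sm\{j\})\to g'(V\sm\{j\})$ and $g(V\sm\{i\})\to g'(V\sm\{i\})$. We get two nonforking extensions of one type over $C$, to sets which are independent over $C$. By the independence theorem, they have a common realization independent from $g'(V)$ over $C$. No $v\in K$ contains both $i$ and $j$, so the remaining witnesses can be chosen separately on the two sides. The new $u$ is independent from $C$ over $B$, and hence from $g'(V)$. Thus $g'\in\rho_\psi$.

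\emph{Each $\psi$ yields an open subgroup.} Let $\Omega_\psi\subseteq\Omega$ be the set of types of those members of $\rho_\psi$ which extend $\kappa$. It is closed by Fact~\ref{typedef}, and it is open by lowness. By invariance under moves at $E_0$, it is a union of fibres of $\Omega\to\Omega_a\times\Omega_b$. Its image in $\Omega_a\times\Omega_b$ is therefore clopen, and so is a finite union of rectangles. Hence the set $(\val_a,\val_b)(\Omega_\psi)\subseteq H_n(p)^2$ is a finite union of rectangles as well.

By Lemma~\ref{translate}, and because moves preserve both $\rho_\psi$ and $\val$, this set equals
$$\{(\gamma,\gamma'):\gamma-\gamma'\in A_\psi\},\qquad\text{where }A_\psi=\val(\Omega_\psi).$$
So the closed set $A_\psi$ has only finitely many translates. Its stabilizer is closed and of finite index, hence open. The stabilizer is contained in $A_\psi$, because $0\in A_\psi$.

\emph{These subgroups are arbitrarily small.} The sets $\Omega_\psi$ are directed downwards. Suppose that the type of $g$ lies in all of them. By compactness and Fact~\ref{typedef}, $g$ extends to a simplex with support $V\cup\{d\}$ which agrees with $\sigma$ on $v\cup\{d\}$ for every $v\in K$. The chain $\xi=a*\zeta-b*\zeta$ is homologous to $d*\bd\xi$, and $\bd\xi$ is supported on $K$. Hence $\val(g)=0$.

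Since $\Omega$ is compact, every neighbourhood of $0$ now contains some $A_\psi$, and so contains an open subgroup. Thus the compact group $H_n(p)$ is profinite.
\end{proof}

\subsection{Stable theories}

Assume that $T$ is stable. Then $(n+1)$-CA implies \emph{$n$-uniqueness}: any two extensions to $\CP(s)$ of a $p$-functor on $\CP^-(s)$, with $|s|=n$, are isomorphic over it (see \cite[Fact 1.6]{GKK}).

Let $x$ be a simplex with support $t=\{0,\dots,n\}$ whose transition maps are inclusions, and let $F=t\sm\{0\}$. Let $A$ be the group of elementary permutations of $x(F)$ which fix $x(v)$ pointwise for all $v\subsetneq F$. Put
$$\widetilde F=x(F)\cap\dcl\Big(\bigcup_{i\in F}x(t\sm\{i\})\Big).$$
By stationarity, $\widetilde F$ is $A$-invariant and does not depend on the choice of the vertex at $0$. The group $\Gamma_n(p)$ of \cite{GKK} is the group induced by $A$ on $\widetilde F$. Thus $\Gamma_n(p)=A/A_0$, where $A_0$ is the pointwise stabilizer of $\widetilde F$.

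\begin{proof}[Proof of Theorem~\ref{special}(2)]
We use the twisting construction from \cite{GKK}. If $g$ has $x|F$ as a face and $\tau\in A$, let $g^\tau$ be obtained by replacing $g^F_v$ with $g^F_v\circ\tau$ for all $v\supsetneq F$.

The map $\tau\mapsto[x^\tau-x]$ is a homomorphism. Indeed, fix a simplex $y'\supseteq x|F$ with support $F\cup\{n+1\}$. Given $y\supseteq x|F$ with support $t$, amalgamate $y$ and $y'$ to a simplex $g$. Computing $\bd(g^\tau-g)$ shows that $[y^\tau-y]=\pm[(y')^\tau-y']$, with a fixed sign. So $[y^\tau-y]$ does not depend on $y$. Now take $y=x^{\tau'}$.

Let $y$ be a filler of the boundary of $x$. By $n$-uniqueness over $x(\{0\})$, there is an elementary map $y(t)\to x(t)$ which commutes with the embeddings of the faces $t\sm\{i\}$, $i\in F$. Hence $y$ has the type of some $x^\tau$.

Next, $x^\tau$ has the type of $x$ exactly when $\tau$ is elementary over $\bigcup_{i\in F}x(t\sm\{i\})$. This happens exactly when $\tau\in A_0$, because the orbit over that set of a finite tuple from $x(F)$ is coded in $\widetilde F$.

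Finally, suppose that $x\sim y$. Let this be witnessed by simplices $g\supseteq x$ and $g'\supseteq y$ which extend one fan with apex $\{d\}$. By $n$-uniqueness over $g(\{0,d\})$, identify their top objects compatibly with all faces which omit a point of $F$. The two embeddings of the face $F\cup\{d\}$ then differ by an automorphism which fixes the faces $(F\sm\{i\})\cup\{d\}$ pointwise. Computing $\widetilde F$ with the vertex at $d$, we see that this automorphism restricts to some $\tau\in A_0$. So $y$ has the type of $x^\tau$, which is the type of $x$.

Every $n$-simplex is isomorphic to one whose transition maps are inclusions, so $\sim$ is equality of types. By Theorem~\ref{main}, the homomorphism $A\to H_n(p)$ is surjective with kernel $A_0$.
\end{proof}

\section{Examples}

The first example is a version of the well-known generic two-graph. It shows that $\Gamma_n(p)$ cannot be kept in Theorem~\ref{main}.

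\begin{example}
Let $G\ne0$ be a finite abelian group. Consider the class of finite sets equipped with a $G$-valued $n$-cocycle on the full simplex. For $1\le|A|\le n+1$, the complex $\{v\subseteq u:A\not\subseteq v\}$ is a cone or a sphere of dimension less than $n$. So any $n$-cocycle on it is a coboundary, and extends over $u$. By Lemma~\ref{families}(1), the class has disjoint $k$-amalgamation for $k\le n+1$. Its Fra\"iss\'e limit $M$ therefore has a simple theory of SU-rank one, in which independence is disjointness over the base \cite{KP}.

This theory weakly eliminates imaginaries, by a standard argument of Hrushovski. Let $e=f(a)$, with $a$ a finite real tuple, and let $C=\acl(e)\cap M$. By Neumann's lemma, some $a'\equiv_{Ce}a$ meets $a$ only in $C$. If $e\notin\dcl(C)$, then also some $a''\equiv_Ca$ with $f(a'')\ne e$ meets $a$ only in $C$. Then $3$-amalgamation over $C$ gives $a_1,a_2,a_3$ with $f(a_1)=f(a_2)=f(a_3)\ne f(a_1)$, which is absurd.

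Thus every algebraically closed set is the definable closure of its real points. It follows that the unique $1$-type $p$ has $(n+1)$-CA and that $\Gamma_n(p)$ is trivial. The type of a filler is determined by the value of the cocycle on it, and this value is arbitrary. Evaluation of the cocycle defines a homomorphism $H_n(p)\to G$, which is bijective by Lemma~\ref{onto}. So $H_n(p)\cong G$.
\end{example}

The second example shows that the amalgamation hypothesis cannot be omitted. It also gives a rosy theory in which $H_2(p)$ is not profinite.

\begin{example}
Let $T$ be the theory of a dense circular order. It is a reduct of an o-minimal theory, and so is rosy. Naming a point gives a dense linear order, so $\acl(C)=\dcl(C)$ in $\CM$ for every nonempty set $C$ of points. The same holds for $C=\emptyset$, because the point stabilizers generate the automorphism group.

Let $p$ be the type of a point. Assign to a $2$-simplex the orientation $\pm1$ of its three points. This function vanishes on boundaries. All pairs of distinct points have the same type, so there are two $2$-simplices with the same boundary and opposite orientations. Hence $H_2(p)$ has $\mathbb Z$ as a quotient, and therefore as a direct summand. A compact abelian group is algebraically compact, and so has no such summand.
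\end{example}

\end{document}
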